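\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Vect}{{\rm Vect}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\End}{{\rm end}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\SuperHilb}{{\rm SuperHilb}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\U}{{\rm U}}
\newcommand{\eps}{\epsilon}
\newcommand{\tensor}{\otimes}
\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}

\begin{document}

\begin{center}
{\bf A Gelfand--Naimark Theorem for Compact Supergroupoids}\\[0.4cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Baez showed that a symmetric 2-H*-algebra is the representation category of a compact supergroupoid with finitely many isomorphism classes of objects, and conjectured that this is part of a duality of 2-categories. We prove such a duality for all compact Hausdorff supergroupoids, assuming no Haar system, openness, local triviality or metrizability. The dual objects, which we call symmetric 2-C*-algebras, are categories of Hilbert modules with a symmetric tensor product for which the trace-class morphisms are dense in the compact operators. They come with no fiber functor, and need not be generated by objects with duals. We deduce the Doplicher--Roberts theorem for an arbitrary unit object: every rigid symmetric C*-category is the category of equivariant vector bundles for a compact group acting on a compact space, with a sign rule in the symmetry. Baez's conjecture, for unitary 2-homomorphisms, is the case of a finite orbit space.
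\end{abstract}

\section{Introduction}

The Gelfand--Naimark theorem recovers a compact Hausdorff space from its algebra of functions, and says exactly which algebras arise. One level up, a space becomes a groupoid and a function becomes a representation. Following a suggestion of Dolan, Baez \cite{Baez} read the Doplicher--Roberts theorem \cite{DR} in this way. He associated to each symmetric 2-H*-algebra $H$ a supergroupoid $\Spec(H)$ and proved that $H$ is its category of finite-dimensional representations. He also conjectured that taking spectra and taking representations are inverse 2-equivalences.

In that setting $\End(1)$ is finite-dimensional, so $\Spec(H)$ is equivalent to a finite disjoint union of compact supergroups. What is categorified is thus the Gelfand--Naimark theorem for finite sets. Our aim is to categorify it for all compact spaces. There are three obstacles.

1) When $\End(1)=C(X)$, a category need not have a fiber functor to vector bundles on $X$. Vasselli \cite{V1} showed that a symmetric C*-category with duals is a continuous bundle over $X$ of duals of compact groups; see also Zito \cite{Zito}. Vasselli went on to classify a family of locally trivial examples, and found a cohomological obstruction to the existence of a fiber functor \cite{V2}. We shall therefore construct a groupoid whose space of objects is larger than $X$.

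2) A compact groupoid may have too few representations on vector bundles, as is well known \cite{Tr}. For a simple example, take $[0,1]$ as objects and $[-1,1]$ as arrows, with source and target given by the absolute value and composition given by multiplying signs. The isotropy group is $\mathbb Z_2$ except at $0$, where it is trivial. On a vector bundle the trace of the arrow $-y$ is an integer depending continuously on $y$, so every arrow acts trivially. We must therefore allow continuous fields of Hilbert spaces. These usually have no duals, so the main axiom of Doplicher and Roberts is lost.

3) A compact groupoid need not have a Haar system, so one cannot average over it. Trentinaglia \cite{Tr} proved that a proper groupoid {\it with} a Haar system has enough representations on fields of Hilbert spaces, and recovered it from these representations together with the forgetful functor. We need to do without the Haar system and the forgetful functor, and also to recognize which categories occur.

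Our substitute for duals is the notion of a trace-class morphism, which makes sense in any symmetric monoidal category \cite{ST}; compare \cite{ABP}. Consider the category of Hilbert modules over any C*-algebra, with a symmetric monoidal $\ast$-structure such that the compact operators on $x$ act nondegenerately on $x\tensor x'$. We call it a `symmetric 2-C*-algebra' if the norm closure of the trace-class morphisms consists exactly of the compact operators. This condition is modelled on the description of rigid $\infty$-categories by trace-class and compact morphisms; see \cite{Ramzi}. Our main result, Theorem \ref{duality}, says:

\begin{quote}
{\it Taking representations is a contravariant 2-equivalence from compact Hausdorff supergroupoids to symmetric 2-C*-algebras.}
\end{quote}

Figure 1 shows how this extends the known cases. The third row is Theorem \ref{rigid}. In algebraic geometry, results analogous to that row are due to Totaro \cite{Totaro} and Sch\"appi \cite{Sch}, and our use of frames adapts the frame bundle construction familiar there.

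\begin{center}
{\small
\begin{tabular}{|l|l|}\hline
symmetric C*-categories & compact supergroupoids\\ \hline
rigid, $\End(1)=\C$ & one orbit \cite{DR}\\
rigid, $\End(1)=\C^n$ & finitely many orbits \cite{Baez}\\
rigid, $\End(1)$ arbitrary & action groupoids of compact groups\\
symmetric 2-C*-algebras & all\\ \hline
\end{tabular}}\\[1em]
1. Categories and their spectra, up to equivalence
\end{center}

In Section 2 we define symmetric 2-C*-algebras. In Section 3 we prove a Peter--Weyl theorem for arbitrary compact groupoids and show that their representations satisfy our axioms. In Section 4 we construct the spectrum, and in Section 5 we prove the duality. We use the original Doplicher--Roberts theorem as an ingredient and do not reprove it.

Compact spaces are Hausdorff throughout. Unlike \cite{Baez}, we compose morphisms from right to left and allow Hilbert spaces to be infinite-dimensional. We suppress associators and unit laws, and $\ast$-functors are always linear.

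\section{Symmetric 2-C*-algebras}

By a {\it symmetric C*-category} we mean a C*-category with finite direct sums and a symmetric monoidal structure, such that $\tensor$ is bilinear and preserves adjoints, and the associator, unit laws and symmetry $B$ are unitary. The structure maps of monoidal $\ast$-functors are also required to be unitary.

\begin{defn}
A morphism $f\maps x\to x'$ is {\rm trace-class} if
\[ f=(1_{x'}\tensor\eps)(\eta\tensor 1_x) \]
for some object $c$ and morphisms $\eta\maps 1\to x'\tensor c$ and $\eps\maps c\tensor x\to 1$. It is {\rm compact} if it is a norm limit of trace-class morphisms. We write $\K(x,x')$ for the space of compact morphisms, and $\K(x)$ for $\K(x,x)$.
\end{defn}

For Hilbert spaces or super-Hilbert spaces these words have their usual meaning. Indeed $\eta$ and $\eps$ are then Hilbert--Schmidt operators and $f$ is their product, so $f$ has trace norm at most $\|\eta\|\,\|\eps\|$.

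\begin{prop}\label{basic}
Trace-class morphisms are closed under linear combinations, adjoints, tensor products, and composition with arbitrary morphisms, and are preserved by symmetric monoidal $\ast$-functors. The same holds for compact morphisms. If projections split, $x$ has a dual if and only if $1_x$ is compact.
\end{prop}

Proof - A morphism composed with $f$ can be absorbed into $\eta$ or $\eps$. For sums and tensor products use $c\oplus c'$ and $c\tensor c'$. The adjoint of $f$ is given by the pair $B_{c,x}\eps^*$, $\eta^*B_{c,x'}$. Preservation by functors is immediate, and all this passes to norm limits.

If $x$ has a dual, $1_x$ is trace-class. Conversely, if $1_x$ is compact, the trace-class morphisms form a dense ideal in the unital Banach algebra $\End(x)$, so $1_x$ is trace-class, given by some $\eta,\eps$. Then $(\eps\tensor 1_c)(1_c\tensor\eta)$ is an idempotent. It splits, being similar to a projection, and its image is dual to $x$. \qed

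Thus $\K(x)$ is a C*-algebra. We write $u^x_\lambda$ for an approximate unit of it. Note that $u_\lambda^{x'}f\to f$ and $fu_\lambda^x\to f$ for all $f\in\K(x,x')$. We say a set $S$ of objects {\it generates} if every compact morphism is a limit of finite sums of composites $x\to a\to x'$ of compact morphisms with $a\in S$.

\begin{defn}\label{main.def}
A symmetric C*-category is {\rm approximately rigid} if it has a generating set and
\[ (u^x_\lambda\tensor 1_{x'})\,\eta\to\eta \qquad \mbox{for all } \eta\maps 1\to x\tensor x'. \]
It is a {\rm symmetric 2-C*-algebra} if, in addition, it has a generating object $P$ for which $x\mapsto\K(P,x)$ is an equivalence with the category of right Hilbert $\K(P)$-modules and adjointable operators.
\end{defn}

The displayed condition does not depend on the approximate unit. Applying it to the $\eta$ defining a trace-class morphism, and using the symmetry, we find that
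\begin{equation}\label{approx}
(u^x_\lambda\tensor u^{x'}_\mu)f\to f \qquad\mbox{for every compact $f$ with target } x\tensor x'.
\end{equation}
Definition \ref{main.def} agrees with the description in the Introduction. In one direction, since $P$ generates, compact morphisms correspond exactly to compact operators, and (\ref{approx}) gives nondegeneracy. In the other, take $P$ to be the C*-algebra as a module over itself, and note that every $\eta\maps 1\to x\tensor x'$ is trace-class, hence a compact operator.

We call a symmetric C*-category {\it rigid} if it is essentially small, projections split, and all objects have duals. Then all morphisms are compact, so it is approximately rigid.

\begin{defn}
A {\rm homomorphism} $F$ between approximately rigid categories is a symmetric monoidal $\ast$-functor such that $F(u^x_\lambda)$ is an approximate unit of $\K(Fx)$ for each $x$. A {\rm 2-isomorphism} is a unitary monoidal natural transformation.
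\end{defn}

The condition on approximate units is automatic if the source is rigid.

\section{Compact Supergroupoids}

We use the following standard facts about continuous fields of Hilbert spaces over a compact space $Y$; see \cite[Ch.~10]{Dix}. A field $E$ is the same as a Hilbert $C(Y)$-module, namely its module $\Gamma E$ of continuous sections. A family of sections with continuous inner products, total in each fiber, generates a unique field. A submodule dense in each fiber is dense. Continuous sections extend from closed subsets. Finally, a section is continuous if its norm and its inner products with a total family of continuous sections are continuous. Hence a family of unitaries between the fibers of two fields is an isomorphism of fields as soon as its matrix coefficients are continuous.

\begin{defn}
A {\rm compact groupoid} $G$ has compact spaces of arrows $G$ and objects $G^0$, and continuous structure maps. It is a {\rm compact supergroupoid} if it is equipped with a continuous natural automorphism $y\mapsto\beta_y$ of the identity functor with $\beta^2=1$.
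\end{defn}

We write $s,t$ for source and target, $G_y$ for the isotropy group at $y$, and $|G|$ for the orbit space, which is compact Hausdorff. Integrals over $G_y$ use normalized Haar measure. We shall repeatedly use this observation: given a compact space mapping to $|G|$, a continuous function on it that is less than $\delta$ over $p\in|G|$ is less than $\delta$ over a neighborhood of $p$.

\begin{defn}
A {\rm representation} of $G$ is a continuous field $E$ over $G^0$ with an action of $G$ by unitaries $g\maps E_{sg}\to E_{tg}$, such that $\langle\sigma'(tg),g\sigma(sg)\rangle$ is continuous in $g$ for all $\sigma,\sigma'\in\Gamma E$. The category $\Rep(G)$ has representations as objects and adjointable intertwining operators as morphisms.
\end{defn}

The operators $\beta_y$ make each fiber a super-Hilbert space. With the fiberwise tensor product and the usual sign in the symmetry, $\Rep(G)$ is a symmetric C*-category. A morphism $1\to E$ is an invariant continuous section, and $\End(1)=C(|G|)$. Taking $G=\mathbb Z_2$ with $\beta\neq1$ gives the category $\SuperHilb$ of super-Hilbert spaces and even bounded operators.

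\subsection{Invariant sections}

Although we cannot average over $G$, we can average over one orbit at a time and patch the results. The error this introduces is removed by iteration, as in Michael's selection theorem \cite{Michael}.

\begin{prop}\label{sections}
Let $E$ be a representation of a compact groupoid $G$. The values at $y$ of invariant continuous sections are dense in the space of $G_y$-fixed vectors of $E_y$.
\end{prop}

Proof - If $v\in E_z$ is fixed by $G_z$, then $tg\mapsto gv$, for $g\in s^{-1}(z)$, is an invariant section over the orbit of $z$. It is continuous, since $t$ is a quotient map from $s^{-1}(z)$ to the orbit. Let $\sigma_v$ be a continuous extension to $G^0$.

Call $\|g\sigma(sg)-\sigma(tg)\|$ the defect of $\sigma\in\Gamma E$ at $g$, and suppose it is everywhere at most $\delta$. Given an orbit $p$, choose $z\in p$ and put $v=\int_{G_z}h\sigma(z)\,dh$. Over $p$, the section $\sigma_v$ has defect zero and is within $\delta$ of $\sigma$. So over a neighborhood of $p$ it has defect less than $\delta/2$ and is within $2\delta$ of $\sigma$. Patching finitely many such sections by a partition of unity on $|G|$, we get a section within $2\delta$ of $\sigma$ with defect at most $\delta/2$. Iterating, we get an invariant section within $4\delta$ of $\sigma$.

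Now let $v\in E_y$ be fixed by $G_y$ and let $\delta>0$. Multiplying $\sigma_v$ by a bump function on $|G|$ gives a section through $v$ with defect at most $\delta$, and we apply the above. \qed

\subsection{The Peter--Weyl theorem}

Call a continuous map $\phi\maps G\to M_n(\C)$ a {\it $\delta$-representation} if
\[ \phi(g^{-1})=\phi(g)^*,\qquad \|\phi(gg')-\phi(g)\phi(g')\|\le\delta \]
for all $g$ and all composable $g,g'$. A $0$-representation $\rho$ defines a representation on the vector bundle with fibers $\rho(1_y)\C^n$.

Over the orbit of $z$ we can build $0$-representations as follows. Let $\pi$ be a unitary representation of $G_z$ on $L$, and let $W(g)\maps\C^n\to L$ depend continuously on $g\in s^{-1}(z)$, with $W(g)W(g)^*=1$ and $W(gh)=\pi(h)^{-1}W(g)$ for $h\in G_z$. Then
\begin{equation}\label{W}
\rho(g'g^{-1})=W(g')^*W(g)
\end{equation}
is well-defined and multiplicative. It is continuous because $(g',g)\mapsto g'g^{-1}$ is a quotient map. Its restriction to $G_z$, acting on $\rho(1_z)\C^n$, is equivalent to $\pi$.

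The next result is a variant of the stability theorem of de la Harpe and Karoubi \cite{HK}. The idea of using stability to construct representations of groupoids is taken from Trentinaglia \cite{Tr}.

\begin{prop}\label{stable}
There are absolute constants $C,\delta_0>0$ such that for $\delta\le\delta_0$, every $\delta$-representation $\phi$ of a compact groupoid with one orbit is uniformly within $C\delta$ of a $0$-representation.
\end{prop}

Proof - The self-adjoint matrices $\phi(1_y)$ have norm at most $1+\delta$, so $\|\phi(g)\|^2\le1+2\delta$. Fix an object $z$ and let $\pi$ be left translation on $L^2(G_z,\C^n)$. Define an operator $Q$ on this space, and operators $J(g)$ from $\C^n$ into it for $g\in s^{-1}(z)$, by
\[ (Q\xi)(h)=\int_{G_z}\phi(h^{-1}h')\xi(h')\,dh',\qquad (J(g)v)(h)=\phi(h^{-1}g^{-1})v. \]
Then $Q$ is self-adjoint and commutes with $\pi$, and $J(gh)=\pi(h)^{-1}J(g)$. Comparing integral kernels shows that each of
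\[ Q^2-Q,\quad QJ(g)-J(g),\quad J(g)J(g)^*-Q,\quad J(g')^*J(g)-\phi(g'g^{-1}) \]
has norm at most $\delta$. Let $e$ be the spectral projection of $Q$ for $[\frac12,\infty)$ and $L$ its range. Then $\|e-Q\|\le2\delta$, so for small $\delta$ the operator $A(g)=eJ(g)J(g)^*e=e+O(\delta)$ is invertible on $L$. Put
\[ W(g)=A(g)^{-1/2}eJ(g)=J(g)+O(\delta). \]
Formula (\ref{W}) now gives a $0$-representation $\rho=\phi+O(\delta)$. All implied constants are absolute. \qed

Multiplicativity is not a convex condition, so patching destroys it. However, it does so only to second order.

\begin{thm}\label{PW}
Let $G$ be a compact groupoid and $\pi$ an irreducible unitary representation of $G_y$. Then $\pi$ occurs in $E_y$ for some representation $E$ of $G$.
\end{thm}

Proof - Let $\pi$ act on $\C^d$. For $g_0\in s^{-1}(y)$, extend the function $g_0h\mapsto\pi(h)^{-1}$ to a continuous $J_0\maps s^{-1}(y)\to M_d(\C)$. The function $g\mapsto\int_{G_y}\pi(h)J_0(gh)\,dh$ is equivariant and invertible near $g_0$. Placing finitely many such matrices side by side, we obtain surjections $J(g)\maps\C^n\to\C^d$ with $J(gh)=\pi(h)^{-1}J(g)$. Formula (\ref{W}) with $W=(JJ^*)^{-1/2}J$ gives a $0$-representation $\rho_0$ over the orbit of $y$ which restricts to $\pi$.

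By Tietze's theorem any $0$-representation over an orbit extends to a continuous map $\phi\maps G\to M_n(\C)$. Averaging $\phi(g)$ with $\phi(g^{-1})^*$, we may assume $\phi(g^{-1})=\phi(g)^*$. Fix $0<\delta\le\delta_0$ with $(1+8C^2)\delta\le\frac12$ and $4C\delta<1$. Such an extension $\phi$ of $\rho_0$ is a $\delta$-representation over a closed neighborhood $Z\subseteq|G|$ of the orbit of $y$. We now work over $Z$.

For each $p\in Z$, apply Proposition \ref{stable} to $\phi$ over $p$ and extend the result as above. Over a neighborhood of $p$ the extension is a $\delta^2$-representation within $2C\delta$ of $\phi$. Patch finitely many of these extensions $\phi_j$ by a partition of unity $\chi_j$ on $Z$, obtaining $\phi'=\sum\chi_j\phi_j$. The $\chi_j$ are constant on orbits, so
\begin{align*}
\phi'(gg')-\phi'(g)\phi'(g')={}&\sum_j\chi_j\bigl(\phi_j(gg')-\phi_j(g)\phi_j(g')\bigr)\\
&+\frac12\sum_{j,l}\chi_j\chi_l\bigl(\phi_j(g)-\phi_l(g)\bigr)\bigl(\phi_j(g')-\phi_l(g')\bigr).
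\end{align*}
This has norm at most $(1+8C^2)\delta^2\le\delta/2$. Thus $\phi'$ is a $\delta/2$-representation over all of $Z$, within $2C\delta$ of $\phi$. Iterating, we obtain a $0$-representation $\rho$ over $Z$ within $4C\delta$ of $\phi$.

The matrix $\int_{G_y}\rho(h)\rho_0(h)^*dh$ intertwines $\rho_0$ with $\rho$ on $G_y$. It is within $4C\delta<1$ of the projection $\rho_0(1_y)$, so is injective on the range of that projection. Hence $\pi$ occurs in $\rho$. Finally, let $E_z=\rho(1_z)\C^n$ for $z$ over the interior of $Z$, and $E_z=0$ otherwise. Taking as continuous sections those that are continuous as maps $G^0\to\C^n$, we get the desired representation. \qed

\subsection{The category of representations}

Call a representation $P$ {\it full} if for every $y$, every irreducible representation of $G_y$ occurs in $P_y$. Taking direct sums in Theorem \ref{PW}, we see that full representations exist.

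\begin{thm}\label{rep}
Let $G$ be a compact supergroupoid.
\begin{enumerate}
\item A morphism $E\to E'$ in $\Rep(G)$ is compact if and only if it is a compact operator of Hilbert modules $\Gamma E\to\Gamma E'$.
\item The values at $y$ of compact morphisms are dense in the compact $G_y$-intertwiners $E_y\to E'_y$.
\item $\Rep(G)$ is a symmetric 2-C*-algebra, and any full representation may serve as the object $P$ in Definition \ref{main.def}.
\end{enumerate}
\end{thm}

Proof - A trace-class morphism is a compact operator, since the section $\eta$ is a uniform limit of finite sums of simple tensors of sections, each contributing an operator of rank one.

Since $G_y$ is compact, any compact intertwiner $E_y\to E'_y$ is a limit of finite-rank intertwiners $R$. If $e_i$ is an orthonormal basis of $(\ker R)^\perp$, the vectors $\sum Re_i\tensor\bar e_i\in E'_y\tensor\bar E_y$ and $\sum\bar e_i\tensor e_i\in\bar E_y\tensor E_y$ are fixed by $G_y$. By Proposition \ref{sections} they are approximated by the values of invariant sections $\eta$ and $\eps^*$. The resulting trace-class morphism approximates $R$ at $y$. This proves 2.

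The fiberwise norm of a compact operator is continuous, and for an intertwiner it is constant on orbits. So by 2, an intertwining compact operator is within $\delta$ of a trace-class morphism near any given orbit. A partition of unity in $C(|G|)=\End(1)$ gives a global approximation. This proves 1.

Let $P$ be full and $A=\K(P)$. By 2, $\K(E)$ acts nondegenerately on each fiber of $E$, hence on $\Gamma(E\tensor E')$. This gives the displayed condition of Definition \ref{main.def}. Likewise, fullness and 2 show that $\K(P,E)\K(E,P)$ acts nondegenerately on $\Gamma E$. It follows that $P$ generates, and that the natural isometry
\[ \K(P,E)\tensor_A\Gamma P\to\Gamma E,\qquad f\tensor\sigma\mapsto f\sigma, \]
is unitary.

Conversely, a Hilbert $A$-module $M$ gives a representation $E$ with $\Gamma E=M\tensor_A\Gamma P$, where $G$ acts on the second factor. The intertwiners $T_m\maps\sigma\mapsto m\tensor\sigma$ satisfy $T_m^*T_{m'}=\langle m,m'\rangle$, so $m\mapsto T_m$ is a natural isometry $M\to\K(P,E)$. The operators $T_mT_{m'}^*$ span a $\ast$-algebra acting nondegenerately on $\Gamma E$. Thus any $f\in\K(P,E)$ is a limit of sums of operators $T_mT_{m'}^*f=T_{ma}$, where $a=T_{m'}^*f\in A$. So this isometry too is unitary, and $\K(P,-)$ is an equivalence. \qed

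In particular, a symmetric monoidal $\ast$-functor $F$ into $\Rep(G)$ is a homomorphism exactly when $F(\K(x))$ acts nondegenerately on each fiber of $F(x)$.

\section{The Spectrum}

In this section $H$ is approximately rigid, with generating set $S$. The C*-algebra $\End(1)$ is commutative, and we write it as $C(X)$.

\subsection{Points}

\begin{defn}
A {\rm point} of $H$ is a homomorphism $F\maps H\to\SuperHilb$. It lies {\rm over} $p\in X$ if it acts on $\End(1)$ as evaluation at $p$. We write $\Aut(F)$ for the group of 2-isomorphisms $F\To F$, with the topology of strong convergence on each $F(x)$.
\end{defn}

We need the Doplicher--Roberts theorem in its graded form \cite{DR}; see also \cite{Muger} and \cite[Section 6]{Baez}.

\begin{thm}[Doplicher--Roberts]\label{DR}
A rigid symmetric C*-category $D$ with $\End(1)=\C$ has a point $\omega$, unique up to 2-isomorphism. The group $\Aut(\omega)$ is compact, and $\omega$ induces an equivalence of $D$ with its category of finite-dimensional continuous unitary representations.
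\end{thm}

Although $H$ may have few objects with duals, enough of them appear when we localize at an element of $X$.

\begin{prop}\label{points}
Over each $p\in X$ there is a point $F$ of $H$, unique up to 2-isomorphism. The group $\Aut(F)$ is compact, and:
\begin{enumerate}
\item $F(\K(x,x'))$ is dense in the compact $\Aut(F)$-intertwiners $F(x)\to F(x')$.
\item Every irreducible representation of $\Aut(F)$ occurs in $F(a)$ for some $a\in S$.
\end{enumerate}
Moreover $\|f\|=\sup_F\|F(f)\|$ for compact $f$, the supremum being over all points.
\end{prop}

Proof - Composition and tensor product in $H$ are $C(X)$-bilinear. As in \cite{V1,Zito}, divide $H$ by the closed ideal generated by the functions vanishing at $p$. Then split all projections, and call the result $H_p$. It is a symmetric C*-category with $\End(1)=\C$. Since the morphisms $\eta,\eps$ lift to $H$, the image of $\K(x,x')$ is dense in the compact morphisms $x\to x'$ of $H_p$, and $H_p$ is approximately rigid with generating set $S$. Writing $f_p$ for the image of $f$, we have $\|f\|=\sup_p\|f_p\|$, because $C(X)$ acts by a character in each irreducible representation of $\End(x)$.

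Let $D$ be the full subcategory of objects of $H_p$ with duals. By Proposition \ref{basic} these are the objects with compact identity. Each is therefore a retract of a finite sum of objects in $S$, so $D$ is essentially small, and thus rigid.

We claim that a positive compact endomorphism $k$ in $H_p$ has only finitely many spectral values in $[\delta,\infty)$, for any $\delta>0$. Choose a trace-class $f$, given by $\eta$ and $\eps$, with $\|k-f\|\le\delta/2$. Given $n$ distinct such spectral values, functional calculus gives positive contractions $e_1,\dots,e_n$ with $\sum e_i^2\le1$ and $\|e_ik\|\ge\delta$. Thus
\[ \delta^2/4\le\|e_if\|^2\le\|\eps\|^2\,\eta^*(e_i^2\tensor1)\eta, \]
where the right side is a number because $\End(1)=\C$. Summing gives $n\delta^2\le4\|\eps\|^2\|\eta\|^2$, proving the claim. The spectral projections of $k$ away from $0$ are therefore compact, and their images lie in $D$. Taking $k=ff^*$, we conclude:
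\begin{equation}\label{factor}
\mbox{every compact $f$ in $H_p$ is a limit of morphisms factoring through $D$.}
\end{equation}

Let $\omega$ be a point of $D$. For $x\in H_p$, let $F(x)$ be the super-Hilbert space generated by symbols $[f,v]$, with $d\in D$, $f\maps d\to x$ and $v\in\omega(d)$, where
\[ \langle[f,v],[f',v']\rangle=\langle v,\omega(f^*f')v'\rangle . \]
This form is positive semidefinite, since direct sums in $D$ let us combine any linear combination into one symbol. Setting $F(f')[f,v]=[f'f,v]$ gives a $\ast$-functor extending $\omega$. Every $f\maps d\to x$ is compact, so $\K(x)$ acts nondegenerately on $F(x)$. The formula
\[ [f,v]\tensor[f',v']\mapsto[f\tensor f',v\tensor v'] \]
defines natural isometries $F(x)\tensor F(x')\to F(x\tensor x')$ compatible with associativity, units and symmetry. They are onto: by (\ref{approx}) and (\ref{factor}), any morphism $d\to x\tensor x'$ is a limit of morphisms factoring through maps $f\tensor f'$ with the sources of $f,f'$ in $D$. So $F$ gives a point of $H$ over $p$.

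Conversely, a point $F'$ over $p$ induces a functor on $H_p$, which restricts to a point $\omega'$ of $D$. The map $[f,v]\mapsto F'(f)v$ identifies the functor built from $\omega'$ with $F'$; it is onto by nondegeneracy and (\ref{factor}). So restriction to $D$ is an equivalence from the groupoid of points over $p$ to that of points of $D$. Uniqueness and the compactness of $\Aut(F)\cong\Aut(\omega)$ now follow from Theorem \ref{DR}. So does 2, since $F(x)$ is spanned by images of the $F(a)$ with $a\in S$.

A compact intertwiner $R$ is the limit of $F(u^{x'}_\mu)RF(u^x_\lambda)$. By (\ref{factor}) it is thus a limit of operators $F(f')R'F(f)$, where $R'\maps\omega(d)\to\omega(d')$ is an intertwiner. By Theorem \ref{DR}, $R'$ comes from $D$. This proves 1. Finally, $\omega$ kills no nonzero object, so by the claim $F$ is faithful on the compact morphisms of $H_p$. It is therefore isometric on them, which gives the norm formula. \qed

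\subsection{Frames}

To make the points of $H$ into a compact space, we give them enough extra structure to remove their automorphisms. First note the following consequence of the trace norm bound in Section 2: for compact $k$ and $\delta>0$ there is an integer $N$ such that
\begin{equation}\label{rank}
\mbox{for every point $F$, $F(k)$ is within $\delta$ of an operator of rank at most $N$.}
\end{equation}

\begin{defn}
An {\rm atlas} for $H$ is a set of triples $(a_i,k_i,n_i)$, with $k_i\in\K(a_i)$ positive and $n_i\in\mathbb N$, such that for every point $F$:
\begin{enumerate}
\item $F(k_i)$ has rank at most $n_i$;
\item for every $x$, the ranges of the operators $F(fk_i)$, for all $i$ and $f\maps a_i\to x$, span a dense subspace of $F(x)$.
\end{enumerate}
A {\rm frame} for $F$ is a family of linear maps $T_i\maps\C^{n_i}\to F(a_i)$ with $T_iT_i^*=F(k_i)$. No compatibility with the grading is required.
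\end{defn}

Atlases exist: by (\ref{rank}) we may use the morphisms $(k-\delta)_+$ for all $a\in S$, positive $k\in\K(a)$ and $\delta>0$. Fix an atlas. By the singular value decomposition every point has a frame, and the compact group
\[ K=\prod_i\U(n_i) \]
acts transitively on its frames by $T_i\mapsto T_iu_i^{-1}$.

For a word $w=i_1\cdots i_r$, possibly empty, let $a_w=a_{i_1}\tensor\cdots\tensor a_{i_r}$, and regard $T_w=T_{i_1}\tensor\cdots\tensor T_{i_r}$ as a map into $F(a_w)$. The {\it coordinates} of the framed point $(F,T)$ are the matrices
\[ T_{w'}^*F(f)T_w,\qquad T_{w'}^*\,\gamma\,F(f)T_w\qquad(f\maps a_w\to a_{w'}), \]
where $\gamma$ is the grading operator. Each is bounded independently of $(F,T)$. Let $Y$ be the set of coordinate families of framed points, with the product topology.

\begin{prop}\label{Y}
Two framed points have the same coordinates if and only if there is a frame-preserving 2-isomorphism between them, and this is then unique. The space $Y$ is compact.
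\end{prop}

Proof - The vectors $F(f)T_wv$, for $f\maps a_w\to x$, are total in $F(x)$. A frame-preserving 2-isomorphism must send them to $F'(f)T'_wv$, so it is unique, and it preserves coordinates. Conversely, if the coordinates agree, this rule defines even unitaries. They are natural, and they are monoidal because $F(f)T_wv\tensor F(f')T_{w'}v'$ is identified with $F(f\tensor f')T_{ww'}(v\tensor v')$.

For compactness, take a family $(F_j,T^j)$ of framed points and an ultrafilter on its index set. Let $\tilde F(x)$ be the Hilbert space ultraproduct of the $F_j(x)$. Then $\tilde F$ is a $\ast$-functor to $\SuperHilb$ with $\tilde F(1)=\C$. It comes with natural isometries
\[ \tilde F(x)\tensor\tilde F(x')\to\tilde F(x\tensor x') \]
compatible with associativity, units and symmetry, but these need not be onto. Let $F(x)$ be the closed span of $\tilde F(\K(x))\tilde F(x)$. Then $F$ is a subfunctor, $\K(x)$ acts nondegenerately on $F(x)$, and the isometries take $F(x)\tensor F(x')$ into $F(x\tensor x')$.

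By (\ref{approx}), the vectors $\zeta'=\tilde F(k\tensor k')\zeta$ with $k,k'$ compact are total in $F(x\tensor x')$. By (\ref{rank}), the vectors $(F_j(k)\tensor F_j(k'))\zeta_j$ can be approximated, uniformly in $j$, by sums of a fixed number of simple tensors with bounded factors. Hence $\zeta'\in\tilde F(x)\tensor\tilde F(x')$. Since $\zeta'$ is the limit of $\tilde F(u^x_\lambda\tensor u^{x'}_\mu)\zeta'$, it lies in $F(x)\tensor F(x')$. So $F$ is a point.

The ultraproduct $T_i$ of the $T_i^j$ satisfies $T_iT_i^*=\tilde F(k_i)$, so takes values in $F(a_i)$. Thus $(F,T)$ is a framed point, and its coordinates are the limits of those of $(F_j,T^j)$. \qed

Choose a framed point $(F_y,T^y)$ representing each $y\in Y$.

\begin{defn}
The groupoid $\Spec(H)$ has $Y$ as its space of objects, and 2-isomorphisms $\alpha\maps F_y\To F_z$ as arrows from $y$ to $z$. The arrows have the weakest topology making $y$, $z$ and the matrices $(T_i^z)^*\alpha_{a_i}T_i^y$ continuous. We let $\beta_y$ be the grading automorphism of $F_y$.
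\end{defn}

\begin{prop}\label{spec}
$\Spec(H)$ is a compact supergroupoid with orbit space $X$ and isotropy groups $\Aut(F_y)$. Its source map is open, and it has a Haar system.
\end{prop}

Proof - The matrices above determine $\alpha$ on the range of each $F_y(k_i)$, and hence everywhere by naturality. So the space of arrows is Hausdorff.

The group $K$ acts continuously on $Y$ by changing frames. Let $q(u,y)\maps y\to uy$ be the unique 2-isomorphism carrying the frame $T^yu^{-1}$ to $T^{uy}$. Then $q$ is a functor from the action groupoid $K\ltimes Y$ to $\Spec(H)$ which is the identity on objects. It is onto, since $K$ is transitive on the frames of a point. It is continuous, since the matrices of $q(u,y)$ are $u_i(T_i^y)^*T_i^y$. So the space of arrows is compact, and $q$ is a quotient map both on arrows and on composable pairs. It follows that the groupoid operations are continuous. The matrices of $\beta_y$ are among the coordinates of $y$, so $\beta$ is continuous.

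The coordinates for empty words give a continuous map $Y\to X$. By Proposition \ref{points} it is onto and its fibers are the orbits. The map from $\Aut(F_y)$ to the isotropy group is a continuous bijection of compact groups. The source map is open because $sq\maps K\times Y\to Y$ is. Finally, the images of Haar measure on $K$ under the maps $q(\cdot,y)$ form a continuous right-invariant family of measures with supports $s^{-1}(y)$. \qed

\section{Reconstruction Theorems}

\subsection{The Gelfand transform}

Let $H$ be approximately rigid. As in \cite{Baez}, we define its Gelfand transform by
\[ \hat x_y=F_y(x),\qquad \hat f_y=F_y(f), \]
with an arrow $\alpha$ acting on $\hat x$ by $\alpha_x$. We make $\hat x$ a continuous field using the sections $y\mapsto F_y(f)T_w^yv$ for $f\maps a_w\to x$. Their inner products are entries of coordinates, so are continuous. The matrix coefficient of $q(u,y)$ between two such sections is
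\[ \bigl\langle u_{w'}^{-1}v',\,(T_{w'}^y)^*F_y(f'^*f)T_w^yv\bigr\rangle, \]
where $u_{w'}$ is the appropriate tensor product of the $u_i$. This is continuous, so $\hat x$ is a representation. These sections are preserved by morphisms of $H$ and by tensor products. We thus obtain a homomorphism $H\to\Rep(\Spec(H))$.

\begin{thm}\label{gelfand}
If $H$ is approximately rigid, the Gelfand transform maps $\K(x,x')$ isometrically onto $\K(\hat x,\hat x')$. If $H$ is a symmetric 2-C*-algebra, it is an equivalence $H\simeq\Rep(\Spec(H))$.
\end{thm}

Proof - It is isometric on compact morphisms by Proposition \ref{points}. Let $R\in\K(\hat x,\hat x')$ and $\delta>0$. For each $y$, part 1 of that proposition gives $f\in\K(x,x')$ with $\|R_y-\hat f_y\|<\delta$. This inequality persists on the orbit of $y$, and so over a neighborhood of that orbit in $X$. Using a partition of unity in $C(X)=\End(1)$ we obtain $f$ with $\|R-\hat f\|\le\delta$. The range of an isometry is closed, so the first statement follows.

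Now let $P$ be as in Definition \ref{main.def}. By part 2 of Proposition \ref{points}, $\hat P$ is full. By Theorem \ref{rep}, $\K(\hat P,-)$ is an equivalence from $\Rep(\Spec(H))$ to Hilbert modules over $\K(\hat P)\cong\K(P)$. Its composite with the Gelfand transform is naturally isomorphic to $\K(P,-)$, also an equivalence. So the Gelfand transform is an equivalence of C*-categories. By polar decomposition it has an inverse up to unitary natural isomorphisms. This inverse inherits a symmetric monoidal structure, so it identifies the compact morphisms and is a homomorphism. \qed

\subsection{The duality}

Equivalent categories can come from groupoids with very different spaces of objects, so continuous functors are too restrictive as morphisms. We use a version of the bibundles of Hilsum and Skandalis \cite{HS}, in which any continuous surjection of compact spaces counts as a covering.

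\begin{defn}
A {\rm bibundle} from $G$ to $G'$ is a compact space $M$ with continuous maps $s\maps M\to G^0$ and $t\maps M\to G'^0$, and commuting continuous actions of $G$ on the right along $s$ and of $G'$ on the left along $t$. We require that $s$ be onto, that $G'$ act freely and transitively on each fiber of $s$, and that $\beta'_{tm}m=m\beta_{sm}$.
\end{defn}

One should picture $m$ as an arrow from $sm$ to $tm$. Compact supergroupoids, bibundles and equivariant homeomorphisms form a weak 2-category, in which the composite of $M$ and $M'$ is $(M'\times_{G'^0}M)/G'$.

A bibundle $M$ pulls back a representation $E$ of $G'$ as follows. The fiber $(M^*E)_y$ consists of the $G'$-equivariant functions $m\mapsto v(m)\in E_{tm}$ on $s^{-1}(y)$, and $G$ acts by $(gv)(m)=v(mg)$. Evaluation at any $m\in s^{-1}(y)$ identifies this fiber with $E_{tm}$. The continuous sections are the $G'$-invariant continuous sections of $t^*E$. Their values are dense in each fiber by Proposition \ref{sections}, applied to the compact groupoid $G'\ltimes M$, which has trivial isotropy groups. Inner products and matrix coefficients are continuous, since they are so after pulling back along the quotient maps $M\to G^0$ and $M\times_{G^0}G\to G$. Thus $M^*\maps\Rep(G')\to\Rep(G)$ is a homomorphism. The evident identifications $(M'\circ M)^*\cong M^*M'^*$ make $\Rep$ a contravariant weak 2-functor.

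Let $\Vect(G)\subseteq\Rep(G)$ be the full subcategory of representations on finite-rank vector bundles. These are the objects with compact identity, so $\Vect(G)$ is rigid. We say $G$ has {\it enough vector bundles} if every irreducible representation of every isotropy group occurs in one of them.

\begin{prop}\label{local}
Let $G,G'$ be compact supergroupoids. Let $H'$ be $\Rep(G')$, or, if $G'$ has enough vector bundles, $\Vect(G')$. Then $M\mapsto M^*$ is an equivalence from the groupoid of bibundles from $G$ to $G'$ to the groupoid of homomorphisms $H'\to\Rep(G)$.
\end{prop}

Proof - We first find the points of $H'$. For $z\in G'^0$, the functor $\ev_z\maps E\mapsto E_z$ is a point over the orbit of $z$. By Proposition \ref{points}, every point is isomorphic to one of these. We claim that 2-isomorphisms $\ev_z\To\ev_{z'}$ correspond bijectively to arrows $z\to z'$. Neither exist unless $z$ and $z'$ lie in one orbit, so we may assume $z=z'$. The continuous homomorphism $G'_z\to\Aut(\ev_z)$ is injective, by Theorem \ref{PW} or by our hypothesis. By Proposition \ref{sections}, a vector of $E_z$ fixed by $G'_z$ is a limit of values of morphisms $1\to E$, so it is fixed by $\Aut(\ev_z)$. By part 2 of Proposition \ref{points}, no nontrivial irreducible representation of $\Aut(\ev_z)$ therefore has a nonzero $G'_z$-fixed vector. So $L^2(\Aut(\ev_z)/G'_z)$ consists of constants, proving the claim.

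Given a homomorphism $\Phi\maps H'\to\Rep(G)$, let $M_\Phi$ be the set of triples $(z,\alpha,y)$ with $y\in G^0$, $z\in G'^0$ and $\alpha\maps\ev_y\Phi\To\ev_z$ a 2-isomorphism. Give it the weakest topology making $y$, $z$ and all the coefficients
\[ \langle\sigma'(z),\alpha_E\,\sigma(y)\rangle,\qquad E\in H',\quad\sigma\in\Gamma(\Phi E),\quad\sigma'\in\Gamma E, \]
continuous. This topology is Hausdorff. The $\alpha_E$ form an isomorphism of fields over $M_\Phi$, so the actions of $G$ and $G'$ by composition are continuous. Since $\ev_y\Phi$ is a point, the first paragraph shows that $M_\Phi\to G^0$ is onto, with $G'$ acting freely and transitively on its fibers. Each $\alpha_E$ is even, which gives the condition on $\beta$.

To see that $M_\Phi$ is compact, take a family $(z_j,\alpha_j,y_j)$ and an ultrafilter on its index set, along which $y_j\to y$ and $z_j\to z$. The limits of the coefficients are bounded by $\|\sigma'(z)\|\,\|\sigma(y)\|$, so they define contractions $\alpha_E\maps(\Phi E)_y\to E_z$. These are even, natural and monoidal, as one checks on coefficients. We must show they are unitary. Any $k\in\K(E)$ is a norm limit of finite sums of rank-one operators on $\Gamma E$, so convergence of coefficients implies $\|k\alpha_j\sigma(y_j)\|\to\|k\alpha\sigma(y)\|$. Thus
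\[ \|\alpha\Phi(k)\sigma(y)\|=\|k\alpha\sigma(y)\|=\lim\|\alpha_j\Phi(k)\sigma(y_j)\|=\|\Phi(k)\sigma(y)\|. \]
The vectors $\Phi(k)\sigma(y)$ are dense in $(\Phi E)_y$, so $\alpha_E$ is an isometry. Since $\Phi(k)$ is also a compact operator, the same argument applies to $\alpha_E^*$. Hence $(z,\alpha,y)$ is a limit in $M_\Phi$, and $M_\Phi$ is a bibundle.

Sending $v\in(\Phi E)_y$ to the function $(z,\alpha,y)\mapsto\alpha_Ev$ is fiberwise unitary, equivariant and monoidal, and preserves continuous sections. It therefore gives a 2-isomorphism $\Phi\cong M_\Phi^*$. In the other direction, sending $m\in M$ to evaluation at $m$ gives a continuous equivariant map $M\to M_{M^*}$. It is bijective because $G'$ acts freely and transitively on the fibers of both spaces over $G^0$, and so it is a homeomorphism. Both isomorphisms are natural. \qed

\begin{thm}\label{duality}
The 2-functor $\Rep$ is a contravariant 2-equivalence from compact supergroupoids, bibundles and their isomorphisms to symmetric 2-C*-algebras, homomorphisms and 2-isomorphisms. Its inverse sends $H$ to $\Spec(H)$.
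\end{thm}

Proof - By Theorem \ref{rep} it takes values in symmetric 2-C*-algebras. By Proposition \ref{local} it is an equivalence on each $\hom$-groupoid. By Theorem \ref{gelfand} every $H$ is equivalent to $\Rep(\Spec(H))$. \qed

In particular $\Spec(H)$ is independent of the atlas up to equivalence, and $G\simeq\Spec(\Rep(G))$. With Proposition \ref{spec}, this gives a statement about groupoids alone:

\begin{cor}
Every compact groupoid is equivalent, by an invertible bibundle, to a compact groupoid with open source map and a Haar system.
\end{cor}

\subsection{Rigid categories}

\begin{thm}\label{rigid}
Every rigid symmetric C*-category is equivalent to $\Vect(G)$ for a compact supergroupoid $G$ whose underlying groupoid is $K\ltimes Y$, with $K$ a product of unitary groups acting on a compact space $Y$. Moreover, $\Vect$ is a contravariant 2-equivalence from compact supergroupoids with enough vector bundles to rigid symmetric C*-categories.
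\end{thm}

Proof - Let $H$ be rigid. For any atlas, $\hat x$ has compact identity and so is a vector bundle. Its rank is thus a locally constant function on $X$. Adding to $x$ subobjects of $1$ cut out by clopen subsets of $X$, we can make the rank constant. Hence there is an atlas of triples $(a_i,1_{a_i},n_i)$, with $a_i$ of constant rank $n_i$. For this atlas the $T_i$ are unitary, so the matrices of $q(u,y)$ are simply the $u_i$. Thus $q$ is injective and $G=\Spec(H)$ is $K\ltimes Y$.

By Theorem \ref{gelfand}, $H\to\Vect(G)$ is fully faithful. Let $E\in\Vect(G)$ and $y\in Y$. By part 2 of Proposition \ref{points} and part 2 of Theorem \ref{rep}, some morphism $\hat x\to E$ is onto at $y$, and hence near $y$. A finite sum of these gives $f\maps\hat x\to E$ that is onto everywhere. The projection $f^*(ff^*)^{-1}f$ comes from $H$ and splits there, and its image is isomorphic to $E$. So $H\simeq\Vect(G)$.

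By Proposition \ref{points}, this $G$ has enough vector bundles. Homomorphisms preserve duals, so any homomorphism $\Vect(G')\to\Rep(G)$ takes values in $\Vect(G)$. The second statement now follows from Proposition \ref{local}. \qed

\begin{cor}
A compact groupoid is equivalent to the action groupoid of a compact group on a compact space if and only if it has enough vector bundles.
\end{cor}

Proof - If it has enough vector bundles, apply Theorem \ref{rigid} with $\beta=1$. Conversely, each irreducible representation of a closed subgroup of a compact group $K$ occurs in a finite-dimensional representation $V$ of $K$, so the bundles $Y\times V$ suffice for $K\ltimes Y$. An invertible bibundle preserves vector bundles and identifies isotropy groups, so the property is invariant under equivalence. \qed

Finally we return to the conjecture in Section 6 of \cite{Baez}.

\begin{cor}
Taking finite-dimensional representations is a contravariant 2-equivalence from compact supergroupoids in the sense of \cite{Baez}, with continuous $\beta$-preserving functors and natural transformations, to essentially small symmetric 2-H*-algebras, with homomorphisms and 2-isomorphisms as defined here.
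\end{cor}

Proof - A compact supergroupoid in the sense of \cite{Baez} is equivalent to its skeleton, a finite disjoint union of compact supergroups, which has enough vector bundles. Between such groupoids, choosing one element in each fiber of $s$ presents a bibundle as coming from a continuous $\beta$-preserving functor, and isomorphisms of bibundles correspond to natural transformations.

By the structure theorem for H*-categories \cite[Section 2]{Baez}, an essentially small symmetric 2-H*-algebra is a rigid symmetric C*-category with $X$ finite. The inner products on $\hom$-sets play no role in the definition of homomorphism. Its spectrum has finitely many orbits, so is equivalent to the full subgroupoid on one object from each. Now apply Theorem \ref{rigid}. \qed

\section{Conclusions}

We have worked with unitary 2-isomorphisms only, and for the last corollary some such restriction is necessary. Multiplication by $2^n$ on the weight $n$ subspace is a monoidal natural automorphism of the forgetful functor on $\Vect(\U(1))$, yet it comes from no element of $\U(1)$. So Baez's conjecture holds for the unitary 2-homomorphisms used in his definition of the spectrum, and fails if all monoidal natural transformations are admitted.

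We have also treated only the analog of the Gelfand--Naimark theorem for unital algebras. It is natural to expect that dropping the compactness of the unit object leads to proper groupoids with locally compact orbit space, but we have not proved this. Noncompact isotropy groups would require a new idea. The regular representation of a noncompact locally compact group has no nonzero compact self-intertwiners, so trace-class morphisms cannot detect it.

\end{document}
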